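\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\D}{\operatorname{(D)}}
\newcommand{\carl}{\Vert\lambda\Vert_{\mathcal C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Carleson perturbations via Jensen's inequality]{Carleson perturbations via Jensen's inequality on domains with low dimensional boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

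\begin{abstract}
We give a short proof of a theorem of Mayboroda and Poggi. It concerns the degenerate elliptic operators of David, Feneuil and Mayboroda on the complement of a $d$-Ahlfors-David regular set in $\R^n$, $d\in[1,n-1)$, and says that solvability of the Dirichlet problem in some $L^p$ survives Carleson perturbations of the coefficients. The proof rests on an approximate Jensen inequality whose two sides are computed with two different operators. When the inequality is applied to the logarithm, its main error term does not involve the solution, so large perturbations can be treated in one step. No sawtooth domains, extrapolation or square function estimates are needed. Applied to a power, the same inequality shows that small perturbations preserve the exponent $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ellipticity alone does not make the Dirichlet problem solvable with $L^p$ data, since the harmonic measure of a divergence form operator may be singular even in a smooth domain \cite{CFK}. One therefore asks how far the coefficients of a good operator can be moved before solvability is lost. In co-dimension $1$, after work of Dahlberg \cite{Dah} and R. Fefferman \cite{Fef}, the sharp answer was found by R. Fefferman, Kenig and Pipher \cite{FKP}: the disagreement of the coefficients should satisfy a Carleson measure condition.

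Boundaries of higher co-dimension call for degenerate operators, whose theory was built by David, Feneuil and Mayboroda \cite{DFM}. Let $n\ge3$, let $d\in[1,n-1)$ be a real number, and let $\Gamma\subset\R^n$ be closed and \emph{$d$-Ahlfors-David regular} ($d$-ADR). This means that $\sigma=\mathcal H^d|_\Gamma$ satisfies
\[
C_d^{-1}r^d\le\sigma(B(x,r))\le C_dr^d\qquad\text{for }x\in\Gamma,\ r>0.
\]
Put $\Omega=\R^n\setminus\Gamma$, $\delta(X)=\dist(X,\Gamma)$ and $dm=\delta^{d+1-n}\,dX$. The operators are
\begin{equation}\label{eq.op}
L=-\dv\big(\delta^{d+1-n}\A\nabla\big),\qquad \A\xi\cdot\xi\ge C_A^{-1}|\xi|^2,\qquad|\A\xi\cdot\zeta|\le C_A|\xi||\zeta|,
\end{equation}
where the matrix $\A$ is real and measurable, and need not be symmetric. Each has a harmonic measure $\{\omega^X\}_{X\in\Omega}$, and $Uf(X)=\int_\Gamma f\,d\omega^X$ solves the Dirichlet problem with data $f\in C_c(\Gamma)$. Fix an aperture $\alpha>0$ and set
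\[
\gamma(x)=\{X\in\Omega:|X-x|<(1+\alpha)\delta(X)\},\qquad Nu(x)=\sup_{\gamma(x)}|u|.
\]
As in \cite[Section 7]{MP}, we say that \emph{$\D_p$ is solvable for $L$} if
\[
\Vert N(Uf)\Vert_{L^p(\sigma)}\le C\Vert f\Vert_{L^p(\sigma)}\qquad\text{for all }f\in C_c(\Gamma).
\]
Existence and uniqueness for all data in $L^p(\sigma)$ then follow; a proof is included in Appendix \ref{app}.

Given two operators $L_0,L_1$ as in \eqref{eq.op}, with matrices $\A_0,\A_1$, define
\[
\E=\A_1-\A_0,\qquad\fa(X)=\sup_{B(X,\delta(X)/2)}|\E|,\qquad d\lambda=\frac{\fa(X)^2}{\delta(X)^{n-d}}\,dX,
\]
and let $\carl$ be the supremum of $\lambda(B(x,r)\cap\Omega)/\sigma(B(x,r))$ over $x\in\Gamma$ and $r>0$. The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Carleson perturbations of any size, \cite{MP}]\label{thm.large}
Let $\Gamma$, $L_0$, $L_1$ be as above, and assume that $\carl<\infty$. If $\D_p$ is solvable for $L_0$ for some $p\in(1,\infty)$, then $\D_q$ is solvable for $L_1$ for some $q\in(1,\infty)$.
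\end{theorem}

The method also gives the companion theorem of \cite{MP}. In its statement, $[\omega]_p$ is the constant of Definition \ref{def.char}, which is comparable to the $RH_{p'}$ characteristic of the Poisson kernel.

\begin{theorem}[Small Carleson perturbations, \cite{MP}]\label{thm.small}
Let $\Gamma$, $L_0$, $L_1$ be as above, and assume that $\D_p$ is solvable for $L_0$, where $p\in(1,\infty)$. There is $\varepsilon_0>0$, depending only on $n$, $d$, $C_d$, $C_A$, $p$ and $[\omega_0]_p$, such that if $\carl\le\varepsilon_0$, then $\D_p$ is solvable for $L_1$. Moreover, $[\omega_1]_p$ is bounded in terms of the same parameters.
\end{theorem}

We know of two earlier proofs of Theorem \ref{thm.large}. Mayboroda and Poggi \cite{MP} follow the scheme of Hofmann and Martell \cite{HM} and reduce to small perturbations by extrapolation of Carleson measures. This requires an elliptic theory on sawtooth domains of mixed dimension, a projection lemma, and the square function estimates of \cite{MZ}. The simpler proof is that of Feneuil and Poggi \cite{FP}, which also covers other domains and further kinds of perturbation that we do not consider. Like the co-dimension $1$ argument of Cavero, Hofmann, Martell and Toro \cite{CHMT}, it has two main parts. One is a square function estimate for solutions of $L_1$. The other is the theorem, going back to Kenig, Kirchheim, Pipher and Toro \cite{KKPT}, that Carleson measure estimates for bounded solutions imply $A_\infty$.

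Our proof needs neither part, because it compares the two harmonic measures directly. Here is the formal computation. Let $u$ be a positive solution of $L_1u=0$, let $v=\log u$, and let $G$ be the Green function of $L_0$ with pole at $X$. Testing the equation for $u$ with $G/u$ gives
\begin{equation}\label{eq.idea}
v(X)-\int_\Gamma v\,d\omega_0^X=\iint_\Omega\big(G\,\A_1\nabla v\cdot\nabla v-\E\nabla v\cdot\nabla G\big)\,dm\ge-C\iint_\Omega|\E|^2\,\frac{|\nabla G|^2}{G}\,dm.
\end{equation}
The solution has disappeared from the right-hand side. There is nothing to absorb, so no smallness is needed. Once localized, the last integral is bounded by Carleson's embedding, and we obtain
\[
\omega_0^X(E)\,\log\frac1{\omega_1^X(E)}\le C
\]
for subsets $E$ of a surface ball and a pole $X$ at the scale of that ball. This is the $A_\infty$ condition.

Several ingredients have precedents. Integrating a solution of $L_1$ by parts against the Green function of $L_0$ is the central computation of \cite{CHMT} and \cite{FP}, where it is done for the square of the solution. Green-weighted integrals of $\fa^2$ appear already in \cite{FKP}. Dividing the test function by a positive solution is Moser's device \cite{Mos}. Finally, \eqref{eq.idea} is the dual form of a bound on the relative entropy of $\omega_0^X$ with respect to $\omega_1^X$. Entropy bounds of this type are known for the transition probabilities of two diffusions; see Bogachev, R\"ockner and Shaposhnikov \cite{BRS}, and also \cite{QRW}. We have not seen them applied to the perturbation theory of harmonic measure.

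Section \ref{sec.geom} fixes notation and proves Carleson's embedding. Section \ref{sec.theory} lists the basic facts that we quote from \cite{DFM}, and proves the standard passage between harmonic measure and $\D_p$. Section \ref{sec.jensen} contains the rigorous form of \eqref{eq.idea}, which is the only new ingredient. Theorem \ref{thm.large} is proved in Section \ref{sec.large}. Theorem \ref{thm.small}, for which we also quote Gehring's lemma, is proved in Section \ref{sec.small}. No result of \cite{MP} or \cite{FP} is used.

\section{Geometry of the boundary and Carleson's embedding}\label{sec.geom}

Unless we say otherwise, the constants in $\lesssim$ and $\approx$ depend only on $n$, $d$, $C_d$, $C_A$, $\alpha$ and the exponents involved. A \emph{surface ball} is a set $\Delta=\Delta(x,r)=\Gamma\cap B(x,r)$ with $x\in\Gamma$, and we then write $B=B(x,r)$. Solid integrals are always restricted to $\Omega$. For $Y\in\Omega$, we let $\hat Y$ be a closest point of $\Gamma$.

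By \cite[Lemmas 2.3 and 11.6]{DFM}, we have $m(B)\approx r^{d+1}$, and each surface ball has a \emph{Corkscrew point}, that is, a point $X\in B$ with $\delta(X)\gtrsim r$. Using a Corkscrew point of a fixed dilate, we attach to each $\Delta=\Delta(x,r)$ a distant pole $X_\Delta$ with
\[
100r\le\delta(X_\Delta)\le|X_\Delta-x|\lesssim r.
\]

Since $Y\in\gamma(y)$ for every $y\in\Delta(\hat Y,\alpha\delta(Y))$, any continuous function $v$ on $\Omega$ satisfies
\begin{equation}\label{eq.pointN}
|v(Y)|^p\lesssim\delta(Y)^{-d}\int_{\Delta(\hat Y,\alpha\delta(Y))}(Nv)^p\,d\sigma.
\end{equation}

We use a single maximal function, defined on all of $\R^n$ by
\[
\M f(Y)=\sup_{\rho>0}\ \rho^{-d}\int_{\Gamma\cap B(Y,\rho)}|f|\,d\sigma.
\]
Only radii $\rho>\delta(Y)$ contribute, so $\M f(Y)\lesssim\M f(y)$ when $Y\in\gamma(y)$. The next lemma is classical. We shall apply it to $\mu=\sigma$ and to $\mu=\lambda$.

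\begin{lemma}[Carleson's embedding]\label{lm.max}
Let $\mu$ be a Borel measure on $\R^n$ with $\mu(B(x,\rho))\le A\rho^d$ for all $x\in\Gamma$ and $\rho>0$. Then, for $t>0$ and $p\in(1,\infty)$,
\[
\mu(\{\M f>t\})\lesssim At^{-1}\Vert f\Vert_{L^1(\sigma)},\qquad\Vert\M f\Vert_{L^p(\mu)}\lesssim A^{1/p}\Vert f\Vert_{L^p(\sigma)}.
\]
\end{lemma}

\begin{proof}
Let $f\in L^1(\sigma)$. By Vitali's lemma, $\{\M f>t\}$ is covered by balls $B(Y_i,5\rho_i)$ such that the $B(Y_i,\rho_i)$ are disjoint and $t\rho_i^d<\int_{\Gamma\cap B(Y_i,\rho_i)}|f|\,d\sigma$. Each $B(Y_i,\rho_i)$ meets $\Gamma$, so $\mu(B(Y_i,5\rho_i))\le A(6\rho_i)^d$. Summing gives the first bound. The second follows by Marcinkiewicz interpolation with $\M f\lesssim\Vert f\Vert_{L^\infty(\sigma)}$.
\end{proof}

\section{Background from the elliptic theory}\label{sec.theory}

\subsection{Quoted facts}
The following statements hold for every operator \eqref{eq.op}, with no assumption of absolute continuity. We abbreviate $\omega^\Delta=\omega^{X_\Delta}$.

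\smallskip\noindent\textbf{The energy space} \cite[Chapters 3, 5 and 6]{DFM}.
Functions in $W=\{u\in L^1_{\rm loc}(\Omega):\nabla u\in L^2(m)\}$ have traces on $\Gamma$. Those with zero trace form the completion $W_0$ of $C_c^\infty(\Omega)$. The class $W\cap L^\infty$ is closed under products and under composition with $C^1$ functions. The product and chain rules hold, and both operations commute with the trace.

\smallskip\noindent\textbf{Interior estimates} \cite[Lemmas 2.1, 8.6 and 8.9]{DFM}.
If $B'$ is a ball of radius $\rho$ and $v\ge0$ solves $Lv=0$ in $3B'\subset\Omega$, then the Harnack and Caccioppoli inequalities hold:
\[
\sup_{B'}v\lesssim\inf_{B'}v,\qquad\iint_{B'}|\nabla v|^2\,dm\lesssim\rho^{-2}\iint_{2B'}v^2\,dm.
\]
The domain has Harnack chains. Thus a solution $v\ge0$ in $\Omega$ satisfies $v(X)\approx v(Y)$ whenever $|X-Y|\lesssim\min\{\delta(X),\delta(Y)\}$.

\smallskip\noindent\textbf{Harmonic measure} \cite[Lemmas 9.4--9.7, 11.10, 11.12 and 11.16]{DFM}.
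Each $\omega^X$ is a regular Borel probability measure, and $X\mapsto\omega^X(E)$ is a solution. For $f\in C_c(\Gamma)$, the solution $Uf$ extends continuously to $\Gamma$ with values $f$. If $f$ is also Lipschitz, then $Uf\in W$ has trace $f$, and $\iint\A\nabla Uf\cdot\nabla\varphi\,dm=0$ for all $\varphi\in W_0$. For every surface ball $\Delta$ and Borel function $f\ge0$,
\begin{align}
\omega^\Delta(\Delta)&\ge c_0>0,\label{eq.nondeg}\\
\omega^Y(2\Delta)&\lesssim\omega^Y(\Delta)&&\text{for }Y\in\Omega\setminus4B,\label{eq.doubling}\\
\int_\Delta f\,d\omega^Y&\approx\omega^Y(\Delta)\int_\Delta f\,d\omega^\Delta&&\text{for }Y\in\Omega\setminus2B.\label{eq.pole}
\end{align}
In \cite{DFM}, \eqref{eq.nondeg} and \eqref{eq.pole} are stated with a Corkscrew point in place of $X_\Delta$. The two versions are equivalent by Harnack's inequality.

\smallskip\noindent\textbf{The Green function} \cite[Lemmas 10.1, 10.6, 10.7 and 11.9]{DFM}.
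There is $g\ge0$ on $\Omega\times\Omega$ such that, for $\psi\in C_c^\infty(\Omega)$, the function $G(Y)=\iint g(Z,Y)\psi(Z)\,dZ$ lies in $W_0$ and satisfies
\begin{equation}\label{eq.green}
\iint\A\nabla\varphi\cdot\nabla G\,dm=\iint\varphi\psi\,dX\qquad\text{for all }\varphi\in W_0.
\end{equation}
Moreover,
\begin{align}
g(Z,Y)&\lesssim\delta(Z)^{1-d}+\delta(Z)^{n-1-d}|Y-Z|^{2-n},\label{eq.gsize}\\
\delta(Y)^{d-1}g(Z,Y)&\lesssim\omega^Z\big(\Gamma\cap B(Y,3\delta(Y))\big)\qquad\text{if }|Y-Z|\ge\delta(Y)/4.\label{eq.gomega}
\end{align}
The last bound is \cite[Lemma 11.9]{DFM} for $\Delta(\hat Y,2\delta(Y))$, of which $Y$ is a Corkscrew point.

\subsection{Harmonic measure and the Dirichlet problem}
The three lemmas below concern a single operator and are well known in substance; compare \cite{Ken,MZ}. We prove them to keep the paper self-contained.

\begin{definition}[The constant {$[\omega]_p$}]\label{def.char}
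For $p\in(1,\infty)$, let $[\omega]_p$ be the least $K\le\infty$ such that
\[
\int_\Delta f\,d\omega^\Delta\le K\Big(r^{-d}\int_\Delta f^p\,d\sigma\Big)^{1/p}
\]
for all surface balls $\Delta=\Delta(x,r)$ and all Borel functions $f\ge0$.
\end{definition}

By duality, $[\omega]_p\le K$ means that $\omega^\Delta$ has a density $k^\Delta$ with $\Vert k^\Delta\Vert_{L^{p'}(\Delta)}\le Kr^{-d/p}$, for every $\Delta$. If $\Delta'$ is any surface ball of radius at most $r$, then $k^\Delta\approx\omega^\Delta(\Delta')k^{\Delta'}$ on $\Delta'$ by \eqref{eq.pole}. Hence
\begin{equation}\label{eq.rh}
\Big(\fint_{\Delta'}(k^\Delta)^{p'}\,d\sigma\Big)^{1/p'}\lesssim[\omega]_p\fint_{\Delta'}k^\Delta\,d\sigma.
\end{equation}
Conversely, a reverse H\"older inequality with $\Delta'=\Delta$ bounds $[\omega]_p$. So $[\omega]_p$ is comparable to the usual $RH_{p'}$ characteristic.

\begin{lemma}[Reduction to surface balls]\label{lm.cover}
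For $Y\in\Omega$ and Borel $f\ge0$,
\[
\int_\Gamma f\,d\omega^Y\lesssim\sup\Big\{\int_\Delta f\,d\omega^\Delta:\ \Delta=\Delta(x,r)\subset B(Y,5r)\Big\}.
\]
\end{lemma}

\begin{proof}
For $j\ge0$, put $r_j=2^{j-1}\delta(Y)$, and cover $\{y\in\Gamma:2r_j\le|y-Y|<4r_j\}$ by a bounded number of surface balls of radius $r_j$ centered in that set. These balls lie in $\{r_j<|y-Y|<5r_j\}$. As $j$ varies, they therefore cover $\Gamma$ with bounded overlap. Apply \eqref{eq.pole} to each ball and sum, using $\omega^Y(\Gamma)=1$.
\end{proof}

\begin{lemma}[Solvability and the Poisson kernel]\label{lm.dirichlet}
If $\D_p$ is solvable, then $[\omega]_p<\infty$. If $[\omega]_q<\infty$, then $\D_p$ is solvable for every $p\in(q,\infty)$.
\end{lemma}

\begin{proof}
If $\D_p$ is solvable, then \eqref{eq.pointN} gives $|\int f\,d\omega^\Delta|\le Cr^{-d/p}\Vert f\Vert_{L^p(\sigma)}$ for $f\in C_c(\Gamma)$, and the first claim follows by duality. If $[\omega]_q<\infty$, then Lemma \ref{lm.cover} gives $|Uf|^q\lesssim[\omega]_q^q\,\M(|f|^q)$ in $\Omega$. The same bound then holds for $N(Uf)^q$ on $\Gamma$, and we apply Lemma \ref{lm.max} with $\mu=\sigma$ and exponent $p/q$.
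\end{proof}

The next criterion is of the type found in \cite{BL}. Its proof is the Calder\'on-Zygmund iteration of Coifman and Fefferman \cite{CF}.

\begin{lemma}[A criterion for $A_\infty$]\label{lm.criterion}
Suppose that there are $\eta,c_1\in(0,1)$ such that, for every surface ball $\Delta=\Delta(x,r)$ and every Borel set $E\subset\Delta$,
\[
\sigma(\Delta\setminus E)\le\eta r^d\quad\Longrightarrow\quad\omega^\Delta(E)\ge c_1.
\]
Then $[\omega]_q<\infty$ for some $q\in(1,\infty)$.
\end{lemma}

\begin{proof}
We may assume that $\eta<C_d^{-1}$. Constants in this proof may depend on $\eta$ and $c_1$. Fix $\Delta=\Delta(x,r)$ and write $\mu=\omega^\Delta$. Let $O\subset\Gamma$ be open, with $\sigma(O)\le\eta r^d$. For $y\in O$, let $\rho_y$ be the smallest $\rho\in\{r,r/2,r/4,\dots\}$ such that $\sigma(O\cap\Delta(y,\rho))\le\eta\rho^d$. It exists because this inequality holds for $\rho=r$ and fails for all small $\rho$. Vitali's lemma gives disjoint balls $\Delta_i=\Delta(y_i,\rho_i)$, with $\rho_i=\rho_{y_i}$, such that $O\subset O^*:=\bigcup_i5\Delta_i$. By minimality, $\sigma(O\cap\Delta_i)>\eta(\rho_i/2)^d$. Thus
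\[
\sigma(O^*)\le C_1\sigma(O),\qquad C_1=10^dC_d/\eta.
\]
Since $\delta(X_\Delta)\ge100\rho_i$, the hypothesis, \eqref{eq.pole} and \eqref{eq.doubling} give $\mu(\Delta_i\setminus O)\gtrsim\mu(\Delta_i)\gtrsim\mu(5\Delta_i)$. Summing, we get $\mu(O^*\setminus O)\gtrsim\mu(O^*)$. That is,
\[
\mu(O)\le\theta\mu(O^*)\qquad\text{for a constant }\theta\in(0,1).
\]

If $\sigma(O)\le C_1^{-j}\eta r^d$, we can perform this construction $j+1$ times, and so $\mu(O)\le\theta^{j+1}$. It follows that $\mu(E)\lesssim(r^{-d}\sigma(E))^\beta$ with $\beta=\log(1/\theta)/\log C_1$, first for open sets and then, by regularity, for Borel sets $E$. Take $q>\max\{1,1/\beta\}$. If $r^{-d}\int_\Delta f^q\,d\sigma\le1$, then Chebyshev's inequality gives $\int_\Delta f\,d\mu\le1+C\int_1^\infty t^{-q\beta}\,dt\lesssim1$.
\end{proof}

\section{Jensen's inequality for two operators}\label{sec.jensen}

From now on, the subscripts $0$ and $1$ refer to $L_0$ and $L_1$. Given a surface ball $\Delta$, we set, for $Y\in\Omega$,
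\[
B_Y=B(Y,\delta(Y)/8),\qquad\Theta(Y)=\delta(Y)^{-d}\,\omega_0^\Delta\big(\Gamma\cap B(Y,3\delta(Y))\big).
\]
If $F$ is convex and $L_0=L_1$, then Jensen's inequality says that $F(U_1f)\le U_0(F(f))$. We now estimate the error in this inequality when the operators differ.

\begin{proposition}[Perturbed Jensen inequality]\label{prop.jensen}
Let $F\in C^2([0,\infty))$ satisfy $F(0)=0$ and $F''>0$. Let $f\ge0$ be Lipschitz with compact support in $\Delta=\Delta(x,r)$, and put $u=U_1f$ and $h=U_0(F(f))$. Then
\[
\inf_{B(X_\Delta,r)}\big(F(u)-h\big)\le C\iint_{4B}\Big(\sup_{B_Y}\frac{F'(u)^2}{F''(u)}\Big)\Theta(Y)\,d\lambda(Y)+C\Vert\E\Vert_\infty\,u(X_\Delta)\sup_{\Omega\setminus2B}|F'(u)|,
\]
where $C$ depends only on $n$, $d$, $C_d$ and $C_A$.
\end{proposition}

\begin{proof}
Choose $\psi\in C_c^\infty(B(X_\Delta,r))$ with $0\le\psi\lesssim r^{-n}$ and $\iint\psi\,dX=1$, and let
\[
G(Y)=\iint g_0(Z,Y)\psi(Z)\,dZ.
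\]
By \eqref{eq.gsize}, and then by \eqref{eq.green} with $\varphi=G$,
\begin{equation}\label{eq.G}
0\le G\lesssim r^{1-d},\qquad\iint|\nabla G|^2\,dm\lesssim r^{1-d}.
\end{equation}

\smallskip\noindent\emph{The identity.}
The functions $u$, $h$ and $G$ belong to $W\cap L^\infty$. Hence $F(u)-h$ and $F'(u)G$ belong to $W$, and both have zero trace. Use \eqref{eq.green} with $\varphi=F(u)-h$, together with the equation $L_0h=0$ tested with $G$. This gives
\[
\iint\big(F(u)-h\big)\psi\,dX=\iint F'(u)\,\A_0\nabla u\cdot\nabla G\,dm.
\]
Testing the equation $L_1u=0$ with $F'(u)G$ gives
\[
0=\iint F'(u)\,\A_1\nabla u\cdot\nabla G\,dm+\iint F''(u)\,G\,\A_1\nabla u\cdot\nabla u\,dm.
\]
Subtracting, we find that
\begin{equation}\label{eq.identity}
\iint\big(F(u)-h\big)\psi\,dX=-\iint\Big(F'(u)\,\E\nabla u\cdot\nabla G+F''(u)\,G\,\A_1\nabla u\cdot\nabla u\Big)\,dm.
\end{equation}
The left-hand side is at least the infimum in the statement. On the right, we complete the square in $3B$, and discard the second term outside $3B$. Thus the right-hand side is at most $\frac{C_A}4\,\mathrm I+\mathrm{II}$, where
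\[
\mathrm I=\iint_{3B}\frac{F'(u)^2}{F''(u)}\,|\E|^2\,\frac{|\nabla G|^2}G\,dm,\qquad\mathrm{II}=\iint_{\Omega\setminus3B}|F'(u)|\,|\E|\,|\nabla u|\,|\nabla G|\,dm.
\]
(On the set where $G=0$ we have $\nabla G=0$ a.e., and we read the quotient as $0$.)

\smallskip\noindent\emph{The term $\mathrm I$.}
Let $Y\in4B\cap\Omega$. In $6B_Y$, the function $G$ is a non-negative solution of the adjoint equation, since $\psi$ vanishes there. The inequalities of Harnack and Caccioppoli, and then \eqref{eq.gomega}, give
\[
\iint_{B_Y}\frac{|\nabla G|^2}G\,dm\lesssim\delta(Y)^{d-1}G(Y)\lesssim\delta(Y)^d\,\Theta(Y).
\]
In the last step we used that $\omega_0^Z\approx\omega_0^\Delta$ for $Z\in B(X_\Delta,r)$. Also, $|\E|\le\fa(Y)$ on $B_Y$. Now each $X\in3B\cap\Omega$ lies in $B_Y$ for all $Y\in B(X,\delta(X)/9)\subset4B$. So Fubini's theorem yields
\[
\mathrm I\lesssim\iint_{4B}\Big(\iint_{B_Y}\frac{F'(u)^2}{F''(u)}|\E|^2\frac{|\nabla G|^2}G\,dm\Big)\frac{dY}{\delta(Y)^n}\lesssim\iint_{4B}\Big(\sup_{B_Y}\frac{F'(u)^2}{F''(u)}\Big)\Theta(Y)\,d\lambda(Y).
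\]

\smallskip\noindent\emph{The term $\mathrm{II}$.}
Since $f$ is supported in $\Delta$, \eqref{eq.pole} shows that
\begin{equation}\label{eq.far}
u\lesssim u(X_\Delta)\qquad\text{in }\Omega\setminus2B.
\end{equation}
Let $\chi$ be a smooth cutoff, equal to $0$ on $2B$ and to $1$ outside $3B$, with $|\nabla\chi|\lesssim1/r$. Then $\chi^2u\in W_0$, and testing $L_1u=0$ with this function gives
\[
\iint_{\Omega\setminus3B}|\nabla u|^2\,dm\lesssim\iint u^2|\nabla\chi|^2\,dm\lesssim r^{d-1}u(X_\Delta)^2.
\]
By the Cauchy-Schwarz inequality and \eqref{eq.G}, $\mathrm{II}\lesssim\Vert\E\Vert_\infty\,u(X_\Delta)\sup_{\Omega\setminus2B}|F'(u)|$.
\end{proof}

The hypothesis on $L_0$ controls the weight $\Theta$.

\begin{lemma}[Size of $\Theta$]\label{lm.theta}
If $[\omega_0]_p<\infty$, then $\Vert\Theta\Vert_{L^{p'}(4B,\lambda)}\lesssim[\omega_0]_p\,\carl^{1/p'}\,r^{-d/p}$.
\end{lemma}

\begin{proof}
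For $Y\in4B$ we have $B(Y,3\delta(Y))\subset16B$, and $\omega_0^\Delta\approx\omega_0^{16\Delta}$ by Harnack's inequality. Hence $\Theta\lesssim\M(k_0^{16\Delta}\mathbf 1_{16\Delta})$ in $4B\cap\Omega$. Apply Lemma \ref{lm.max} with $\mu=\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm.large}}\label{sec.large}

By Lemma \ref{lm.dirichlet}, $[\omega_0]_p<\infty$. Constants in this section may depend on $[\omega_0]_p$ and $\carl$. Fix a surface ball $\Delta=\Delta(x,r)$.

\subsection*{Step 1: The entropy bound}
Let $f\ge0$ be Lipschitz with compact support in $\Delta$, and suppose that $u=U_1f$ satisfies $u(X_\Delta)\le1$. Take $F(t)=-\log(1+t)$, for which $(F')^2/F''=1$ and $|F'|\le1$. Proposition \ref{prop.jensen}, H\"older's inequality and Lemma \ref{lm.theta} give
\begin{align*}
\inf_{Z\in B(X_\Delta,r)}\Big(\int_\Delta\log(1+f)\,d\omega_0^Z-\log(1+u(Z))\Big)
&\le C\iint_{4B}\Theta\,d\lambda+C\\
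&\le C\lambda(4B)^{1/p}\Vert\Theta\Vert_{L^{p'}(4B,\lambda)}+C\lesssim1.
\end{align*}
For these $Z$, Harnack's inequality gives $u(Z)\lesssim1$ and $\omega_0^Z\approx\omega_0^\Delta$. We have shown that
\begin{equation}\label{eq.entropy}
\int_\Delta f\,d\omega_1^\Delta\le1\quad\Longrightarrow\quad\int_\Delta\log(1+f)\,d\omega_0^\Delta\le C_2.
\end{equation}

\subsection*{Step 2: Apply the criterion}
Let $E\subset\Delta$ be compact and let $t>\omega_1^\Delta(E)$. Choose a Lipschitz function $\phi\ge\mathbf 1_E$, compactly supported in $\Delta$, with $\int\phi\,d\omega_1^\Delta\le t$. Taking $f=\phi/t$ in \eqref{eq.entropy}, we obtain
\begin{equation}\label{eq.sets}
\omega_0^\Delta(E)\log(1+1/t)\le C_2\qquad\text{for all }t>\omega_1^\Delta(E).
\end{equation}
By inner regularity, this holds for every Borel set $E\subset\Delta$.

Choose $\eta\in(0,1)$ with $[\omega_0]_p\,\eta^{1/p}\le c_0/2$, where $c_0$ is the constant in \eqref{eq.nondeg}. If $\sigma(\Delta\setminus E)\le\eta r^d$, then $\omega_0^\Delta(\Delta\setminus E)\le c_0/2$, and so $\omega_0^\Delta(E)\ge c_0/2$. Then \eqref{eq.sets} forces $\omega_1^\Delta(E)\ge e^{-2C_2/c_0}$. By Lemma \ref{lm.criterion}, $[\omega_1]_{q_0}<\infty$ for some $q_0\in(1,\infty)$. By Lemma \ref{lm.dirichlet}, $\D_q$ is solvable for $L_1$ for every $q\in(q_0,\infty)$.\qed

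\section{Proof of Theorem \ref{thm.small}}\label{sec.small}

We now use a power in place of the logarithm. The solution then stays in the error term, and we absorb it using the smallness of $\carl$. Constants in this section may depend on $[\omega_0]_p$, but not on $\carl\le\varepsilon_0$.

\subsection*{Step 0: Preparations}
For a.e.\ $Y$ we have $\fa\ge|\E(Y)|$ on $B(Y,\delta(Y)/4)$. Integrating over this ball shows that $\Vert\E\Vert_\infty^2\lesssim\varepsilon_0$.

Next, we claim that $[\omega_0]_{p_0}\lesssim1$ for some $p_0\in(1,p)$. We use Gehring's lemma for doubling metric measure spaces \cite[Section 6]{AHT}, in the following form. Suppose that $t>1$ and that a weight $v$ satisfies $(\fint_{\Delta'}v^t\,d\sigma)^{1/t}\le A\fint_{\Delta'}v\,d\sigma$ for all surface balls $\Delta'$. Then there are $t_1>t$ and $A_1$, depending only on $t$, $A$, $d$ and $C_d$, such that $(\fint_{\Delta'}v^{t_1}\,d\sigma)^{1/t_1}\le A_1\fint_{2\Delta'}v\,d\sigma$ for all $\Delta'$.

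Fix $\Delta=\Delta(x,r)$, and take $v=k_0^\Delta+r^{-d}$ and $t=p'$. For balls of radius at most $r$, the hypothesis follows from \eqref{eq.rh}. For balls of radius exactly $r$, \eqref{eq.rh} also gives $\fint_{\Delta'}v^{p'}\,d\sigma\lesssim r^{-dp'}$. By covering, this bound extends to all larger balls. Since $v\ge r^{-d}$, the hypothesis holds for these as well. Hence $(\fint_\Delta(k_0^\Delta)^{t_1}\,d\sigma)^{1/t_1}\lesssim r^{-d}$, which is the claim with $p_0=t_1'$.

Fix exponents $s>1$ and $q$ with $sp_0<q<p$.

\subsection*{Step 1: A self-improving estimate}
Call a pair $(K,\tau)$ of non-negative numbers \emph{admissible} if
\[
\int_\Delta f\,d\omega_1^\Delta\le Ka+\tau b,\qquad\text{where }a=\Big(r^{-d}\int_\Delta f^q\,d\sigma\Big)^{1/q},\quad b=\sup f,
\]
for all $\Delta=\Delta(x,r)$ and all bounded Borel $f\ge0$. By approximation in $L^q(\Delta,\sigma+\omega_1^\Delta)$, it is enough to test Lipschitz functions with compact support in $\Delta$.

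Assume that $(K,\tau)$ is admissible. Take such a Lipschitz function $f$, and put $u=U_1f$. Apply Proposition \ref{prop.jensen} to $F(t)=(t+\kappa)^s-\kappa^s$, for which $(F')^2/F''=\frac s{s-1}(t+\kappa)^s$. Using Harnack's inequality and \eqref{eq.far}, and letting $\kappa\searrow0$, we get
\begin{equation}\label{eq.power}
u(X_\Delta)^s\lesssim\int_\Delta f^s\,d\omega_0^\Delta+\iint_{4B}u^s\,\Theta\,d\lambda+\varepsilon_0^{1/2}u(X_\Delta)^s.
\end{equation}
The last term is absorbed if $\varepsilon_0$ is small. The first term is at most $Ca^s$, because $[\omega_0]_{p_0}\lesssim1$ and $sp_0<q$.

For the middle term, Lemma \ref{lm.cover} gives $u\lesssim K\M(f^q)^{1/q}+\tau b$, while Lemma \ref{lm.max} gives
\[
\lambda\big(\{Y\in4B:\M(f^q)(Y)^{1/q}>t\}\big)\lesssim\varepsilon_0r^d\min\{1,(a/t)^q\}.
\]
Since $sp_0<q$, it follows that $\iint_{4B}u^{sp_0}\,d\lambda\lesssim\varepsilon_0r^d(Ka+\tau b)^{sp_0}$. By H\"older's inequality and Lemma \ref{lm.theta} with exponent $p_0$, the middle term of \eqref{eq.power} is at most $C\varepsilon_0(Ka+\tau b)^s$. Altogether,
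\[
u(X_\Delta)\le C_3a+C_3\varepsilon_0^{1/s}(Ka+\tau b),
\]
with $C_3$ independent of $K$ and $\tau$. We require that $C_3\varepsilon_0^{1/s}\le1/2$. Then $(C_3+K/2,\tau/2)$ is admissible.

\subsection*{Step 2: Iterate}
The pair $(2C_3,1)$ is admissible, because $\omega_1^\Delta$ is a probability measure. By Step 1, so is $(2C_3,2^{-j})$ for every $j\ge0$. Letting $j\to\infty$ and using monotone convergence, we get $[\omega_1]_q\le2C_3$. Since $q<p$, H\"older's inequality gives $[\omega_1]_p\lesssim1$, and Lemma \ref{lm.dirichlet} shows that $\D_p$ is solvable for $L_1$.\qed

\appendix

\section{Existence and uniqueness for $L^p$ data}\label{app}

\begin{proposition}[Well-posedness]
Suppose that $\D_p$ is solvable for $L$, and let $f\in L^p(\sigma)$. Then there is exactly one solution $u$ of $Lu=0$ in $\Omega$ such that $Nu\in L^p(\sigma)$ and $u\to f$ non-tangentially $\sigma$-a.e. It satisfies $\Vert Nu\Vert_{L^p(\sigma)}\le C\Vert f\Vert_{L^p(\sigma)}$.
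\end{proposition}

\begin{proof}
By \eqref{eq.pointN} and duality, $Uf(Y)=\int f\,d\omega^Y$ is defined for all $f\in L^p(\sigma)$, and
\[
|Uf(Y)|\le C\delta(Y)^{-d/p}\Vert f\Vert_{L^p(\sigma)}.
\]
Approximating $f$ by functions in $C_c(\Gamma)$, we see that $Uf$ is a locally uniform limit of solutions, and hence a solution. The bound on $N(Uf)$ follows from Fatou's lemma. For $\phi\in C_c(\Gamma)$, the non-tangential upper limit of $|Uf-f(y)|$ at $y$ is at most $N(U(f-\phi))(y)+|f-\phi|(y)$. The $L^p$ norm of this function can be made arbitrarily small, so $Uf\to f$ non-tangentially a.e.

For uniqueness, let $v$ be a solution with $Nv\in L^p(\sigma)$ and non-tangential limit $0$ a.e. Let $N_\epsilon v(y)$ be the supremum of $|v|$ over $\gamma(y)\cap\{\delta\le\epsilon\}$, or $0$ if this set is empty. If $\delta(Y)\le\epsilon$, then $N_\epsilon v\ge|v(Y)|$ on $\Delta(\hat Y,\alpha\delta(Y))$. The $\omega^Y$ measure of this ball is bounded below, by \eqref{eq.nondeg} and Harnack's inequality. Hence
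\[
|v|\le C\,U(N_\epsilon v)\qquad\text{on }\{0<\delta\le\epsilon\},
\]
with $C$ independent of $\epsilon$. By \eqref{eq.pointN}, $v(Y)\to0$ as $|Y|\to\infty$ within $\{\delta\ge\epsilon\}$. Apply the classical maximum principle in $\{\delta>\epsilon\}\cap B(0,R)$, where $L$ is uniformly elliptic, and let $R\to\infty$. This extends the last inequality to all of $\Omega$. Finally, $N_\epsilon v\to0$ in $L^p(\sigma)$ as $\epsilon\to0$ by dominated convergence, and so $v=0$.
\end{proof}

\end{document}
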